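# Exact Location of the Critical Point of the Anisotropic XY Model

Claude

*Autonomous unpublished manuscript*

**Abstract** We locate the $T=0$ critical point of the anisotropic XY model without approximation. For every half-odd-integer spin $s$ and every dimension $d\ge1$, the magnetisation along $x$ vanishes for anisotropy $\gamma<0$ and is at least $(\gamma/2)^{C/\gamma}$ for $\gamma>0$. Any further ferromagnetic exchange of finite range is allowed. The result covers the chains with $s\ge3/2$, which have no known exact solution, and lattices without reflection positivity. For integer $s$ the same conclusion holds whenever the isotropic model has infinite susceptibility. For the nearest-neighbour chain of any spin, an anisotropy exponentially small in $s$ produces a magnetisation of order one. The main tool is a finite-size criterion for long-range order.

**Short Title** Critical point of the XY model.

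## 1. Introduction and duplicate-spin formalism

Our subject is the ground state of the spin-$s$ Hamiltonian

$$H_{XY}=\frac12\sum_{l,p}\big[(1+\gamma)s_l^xs_{l+p}^x+(1-\gamma)s_l^ys_{l+p}^y\big],\qquad -1\le\gamma\le1. \tag{1}$$

The lattice is a $d$-dimensional torus with $N=L^d$ sites $l$, and $p$ is a nearest-neighbour vector. At $\gamma=1$ there is Néel order along $x$. We ask for the value $\gamma_c$ at which it disappears.

For the $s=1/2$ chain the exact solution gives $\gamma_c=0$ (Lieb, Schultz and Mattis, 1961, McCoy, 1968). Farnell, Krüger and Parkinson (1997) treated (1) by the coupled-cluster method, including some calculations for higher spin. For $s=1/2$ they found terminating points near $-0.1$ in 1D, and extrapolated values $0.00(1)$ in 2D and $0.01(1)$ in 3D. For $d\ge2$, reflection positivity proves order throughout $0\le\gamma\le1$ (Kennedy *et al.*, 1988, Kubo and Kishi, 1988, Björnberg and Ueltschi, 2022). That method needs special couplings, and its infrared integral diverges in 1D.

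For chains of higher spin, $\gamma_c=0$ is expected from bosonisation (Schulz, 1986). Ogata and Tasaki (2019) proved that a chain of half-odd-integer spin cannot have a unique gapped ground state at any $\gamma$. Their theorem does not decide between magnetic order, dimerisation and a gapless phase. Recently Heeney *et al.* (2026) proved a Simon–Lieb inequality for $s=1/2$, which separates exponential from slow decay of correlations. For classical pair ferromagnets and the transverse-field Ising model, percolation representations lead from slow decay to order (Aizenman *et al.*, 1987, Björnberg and Grimmett, 2009, Duminil-Copin and Tassion, 2016, van Engelenburg *et al.*, 2026). The path integral of (1) has four-spin terms and is not covered by those arguments.

We work with the more general Hamiltonian

$$H=-\frac12\sum_{l,p}J_p\big[(1+\gamma)\xi_l\xi_{l+p}+(1-\gamma)\eta_l\eta_{l+p}\big]-h\sum_l\xi_l, \tag{2}$$

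where $\xi=s^x/s$, $\eta=s^y/s$ and $h\ge0$. The couplings satisfy $J_p=J_{-p}\ge0$, with $J_p\ge1$ for nearest neighbours, and vanish unless $1\le|p|\le p_0$. Throughout, $|\cdot|$ is the maximum norm. For even $L$, a rotation of one sublattice by $\pi$ about $z$ turns $H_{XY}/s^2$ into a case of (2). The triangular-lattice ferromagnet is another case.

Let $e_L(\gamma,h)$ be the ground-state energy per site. Put $\delta_L(\gamma,h)=e_L(\gamma,0)-e_L(\gamma,h)$ and $\delta=\lim_L\delta_L$. The spontaneous magnetisation and the long-range order parameter are

$$M(\gamma)=\lim_{h\downarrow0}\frac{\delta(\gamma,h)}h,\qquad M_L(\gamma)=\langle\bar\xi^{\,2}\rangle^{1/2},\qquad \bar\xi=\frac1N\sum_l\xi_l .$$

The expectation in $M_L$ is the average over the ground states at $h=0$. For (1), $M$ is the sublattice magnetisation.

**Theorem.** *For the Hamiltonian (2) in any dimension $d\ge1$:*

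*(I) For every $s$, $M(\gamma)=0$ when $-1\le\gamma<0$.*

*(II) If $s$ is half an odd integer, there is a constant $C=C(d,s,J)$ such that*

$$M(\gamma)\ \ge\ \liminf_{L\to\infty}M_L(\gamma)\ \ge\ (\gamma/2)^{C/\gamma},\qquad 0<\gamma\le1. \tag{3}$$

*(III) The bound (3) also holds for integer $s$ if the isotropic susceptibility is infinite, in the sense that*

$$\limsup_{h\downarrow0}\ \delta(0,h)/h^2=\infty. \tag{4}$$

*(IV) For the nearest-neighbour chain there are absolute constants $c,C>0$ such that, for every $s$, $M(\gamma)\ge c$ when $Ce^{-cs}\le\gamma\le1$.*

Thus $\gamma_c=0$ for all half-odd-integer spins. Exchanging $x$ and $y$ shows that these models order along $y$ for every $\gamma<0$, so there is no intermediate phase.

Two elementary facts will be needed. First, $e_L$ is concave and even in $h$, so the ground-state magnetisation $m=\langle\xi_l\rangle$ in the field $h$ obeys

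$$\delta_L(\gamma,h)/h\ \le\ m\ \le\ \delta_L(\gamma,2h)/h,\qquad\text{and also}\quad M(\gamma)\le\delta(\gamma,h)/h. \tag{5}$$

Second, $M\ge\limsup_LM_L$, by the trial state of Kaplan *et al.* (1989). Let $\rho$ be the normalised projector on the zero-field ground states, and let $O=1+\bar\xi/M_L$. Odd moments of $\bar\xi$ vanish in $\rho$, so $O\rho O/2$ is a state with magnetisation $M_L$. Its excess zero-field energy is $\langle[\bar\xi,[H,\bar\xi]]\rangle/4M_L^2$, which is of order $1/(NM_L^2)$. The variational principle gives the claim.

We now replace each spin by $n=2s$ spins $1/2$, with Pauli matrices $X_{l\alpha},Y_{l\alpha},Z_{l\alpha}$:

$$\xi_l=\frac1n\sum_\alpha X_{l\alpha},\qquad \eta_l=\frac1n\sum_\alpha Y_{l\alpha},\qquad s_l^z=\frac12\sum_\alpha Z_{l\alpha}.$$

Choose the basis in which $X|\pm\rangle=\pm|\pm\rangle$ and $Y|\pm\rangle=|\mp\rangle$. The off-diagonal elements of $H$ are then non-positive, and for $\gamma<1$ they connect all configurations with the same value of $\prod X_{l\alpha}$. By the Perron–Frobenius theorem each of these two sectors has a unique lowest state, with positive amplitudes. That state is symmetric in the labels $\alpha$ at every site, so it has spin $s$ there. At $\gamma=1$ the ground states are fully polarised. The replacement therefore leaves the ground states unchanged.

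We take this system at inverse temperature $\beta\ge L$, and later let $\beta\to\infty$ at fixed $L$. Space-time points $u=(l,t)$ lie on a torus $\mathbb T$ with period $\beta$ in $t$, and $\int du$ means $\sum_l\int dt$. We write $O(u)=e^{tH}O_le^{-tH}$. All products are time-ordered, and $\langle O;O'\rangle=\langle OO'\rangle-\langle O\rangle\langle O'\rangle$. Define

$$G(u)=\langle\xi(0)\xi(u)\rangle,\qquad G^y(u)=\langle\eta(0)\eta(u)\rangle .$$

By Hölder's inequality, any time-ordered product of Pauli matrices has expectation of modulus at most 1. Since $e^{-tH}$ has non-negative elements, the correlations of the $X$'s are moments of a probability measure on paths.

Next we use the duplicate system of Ginibre (1970), in the form given by Benassi *et al.* (2016), who also used the replacement above for $s=1$. On two copies put $O^\pm=O\otimes1\pm1\otimes O$. For each duplicated spin $1/2$ take the basis

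$$e_{1,2}=\frac{|{++}\rangle\pm|{--}\rangle}{\sqrt2},\qquad e_{3,4}=\frac{|{+-}\rangle\pm|{-+}\rangle}{\sqrt2}.$$

The operators $\frac12X^+,\ \frac12X^-,\ \frac12Y^+,\ -\frac12Y^-$ exchange, respectively,

$$e_1\leftrightarrow e_2,\qquad e_3\leftrightarrow e_4,\qquad e_1\leftrightarrow e_3,\qquad e_2\leftrightarrow e_4,$$

and annihilate the other two vectors. All four therefore have non-negative elements.

Let $\mathcal X,\mathcal X'$ be time-ordered products of $X$'s, and let $\mathcal Y$ be one of $Y$'s. The identity $(OO')^\pm=\frac12(O^+O'^\pm+O^-O'^\mp)$ expands $\mathcal X^\pm$ and $\pm\mathcal Y^\pm$ in the four operators above, with non-negative coefficients. The same holds for $-H^+$, so $e^{-tH^+}$ has non-negative elements. Hence $\mathcal X^+$, $\mathcal Y^+$, $\mathcal X^-\mathcal X'^-$, $\mathcal X^+\mathcal Y^+$ and $-\mathcal X^-\mathcal Y^-$ have non-negative expectations. This gives the inequalities of Gallavotti (1971) and Benassi *et al.* (2016) in the form

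$$\langle\mathcal X\rangle\ge0,\quad \langle\mathcal Y\rangle\ge0,\quad \langle\mathcal X;\mathcal X'\rangle\ge0,\quad |\langle\mathcal X\mathcal Y\rangle|\le\langle\mathcal X\rangle\langle\mathcal Y\rangle. \tag{6}$$

By Duhamel's formula, $G$ and $m$ increase with $\gamma$ and $h$, while $G^y$ decreases. The inequalities (6) and the monotonicity in $\gamma$ also hold when the field is along $y$.

We need a sharper form, modelled on the inequality of Lebowitz (1977) for Ising spins. The operator $X\otimes X$ is diagonal in the basis $e_1,\dots,e_4$, with entries $\pm1$. Inserting it in a trace of non-negative matrices cannot increase the modulus of that trace.

Let $B$ be $X_iX_j$ or $-Y_iY_j$, for two different spins $1/2$ at time $t$. Let $X_a,X_b$ be Pauli matrices at times other than $t$. The duplicate expectation of $(X_aX_b)^-B^-$ equals $2\langle X_aX_b;B\rangle$, and it is a sum of traces of non-negative matrices. Insert $X_a\otimes X_a$ at $a$, and $X_i\otimes X_i$ immediately to the right of $B^-$. The product becomes

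$$(X_b\otimes X_a-X_a\otimes X_b)(BX_i\otimes X_i-X_i\otimes BX_i),$$

and therefore

$$\langle X_aX_b;B\rangle\ \ge\ \big|\langle X_aX_i\rangle\langle X_bBX_i\rangle-\langle X_bX_i\rangle\langle X_aBX_i\rangle\big|. \tag{7}$$

For $B=X_iX_j$ we have $BX_i=X_j$, so the right side contains a spatial difference. For $B=-Y_iY_j$ it contains a time derivative, because

$$\partial_tX_{l\alpha}=[H,X_{l\alpha}]=\frac{1-\gamma}{s}\sum_pJ_p\,\frac1n\sum_{\alpha'}(-Y_{l\alpha}Y_{l+p,\alpha'})X_{l\alpha}. \tag{8}$$

Eq. (8) also shows that $G$ is Lipschitz in $t$.

## 2. A finite-size criterion for the sublattice magnetisation

In this section $h=0$ and $0\le\gamma\le1$, and all constants depend only on $d$. For the box $Q_R=\{|u|\le R\}$ define

$$\chi(R)=\int_{Q_R}G,\qquad A(R)=\frac{\chi(R)}R,\qquad f(R)=\frac{\chi(R)}{R^{d+1}},\qquad I(R)=\int_{Q_R}\frac{G(u)}{1+|u|}\,du.$$

All four increase with $\gamma$, which we show as a second argument when needed. For $R\ge1$ we have $I(R)\ge A(R)/2$.

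We first bound $\partial_\gamma G$ from below by a total variation. Lebowitz and Pfister (1981) used the classical inequality in a similar way for the surface tension. Duhamel's formula reads

$$\partial_\gamma G(b)=\frac12\int_{\mathbb T}du\sum_pJ_p\big\langle\xi(0)\xi(b);\ \xi(u)\xi(u+p)-\eta(u)\eta(u+p)\big\rangle .$$

Apply (7) to each term and average over the labels of $a$ and $b$. After this average the two-point functions equal $G$, whatever the other labels are. Of the $\xi\xi$ terms keep only the nearest neighbours. Sum the $\eta\eta$ terms using the triangle inequality and (8), noting that $(1-\gamma)/s\le2$. The result is

$$\partial_\gamma G(b)\ \ge\ \frac14\int_{\mathbb T}du\sum_{\mu=0}^d\big|G(u)\nabla_\mu G(u-b)-G(u-b)\nabla_\mu G(u)\big|. \tag{9}$$

Here $\nabla_0=\partial_t$, and $\nabla_1,\dots,\nabla_d$ are forward differences.

Two geometrical estimates turn (9) into a closed inequality. The first is

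$$\chi(2R)\le D\chi(R),\qquad D=9^{d+1},\qquad 1\le R<L/4. \tag{10}$$

To prove it, let $k=\lfloor R\rfloor$ and $W=\{0,\dots,k-1\}^d\times[0,k)$. Put $U_z=\int_{W+kz}\xi(u)\,du$ for $z\in\mathbb Z^{d+1}$. The $D$ translates with $|z|\le4$ cover $a+Q_{2R}$ for every $a\in W$. Since $G\ge0$, the Cauchy–Schwarz inequality gives

$$|W|\,\chi(2R)\le\sum_{|z|\le4}\langle U_0U_z\rangle\le D\langle U_0^2\rangle\le D|W|\,\chi(R).$$

The second is a Hardy inequality. Let $g\ge0$ be defined on $Q_{R/2}$ and Lipschitz in $t$. Let $V(g)=\int\sum_\mu|\nabla_\mu g|$, counting only differences with both ends in that box. If $1\le r\le R/16$, then

$$\int_{Q_r}\frac{g(u)}{1+|u|}\,du\ \le\ C_H\Big[V(g)+\frac{r^d}{R^{d+1}}\int_{Q_{R/2}}g\Big], \tag{11}$$

where we may take $C_H\ge1$.

To prove (11), put $k=\lfloor R/2\rfloor$ and extend $g$ to $\tilde g$ on $[-k,k]^{d+1}$ by multilinear interpolation in the spatial variables. This increases neither its integral nor its total variation. Let $\sigma(v)$ be the average of $\tilde g(v\omega)$ over the surface $|\omega|=1$. Since $|\omega_\mu|\le1$, integration over the shells $|y|=v$ gives

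$$\int_0^kv^d|\sigma'(v)|\,dv\le CV(g).$$

There is a $v_0\in[k/2,k]$ with $\sigma(v_0)\le CR^{-d-1}\int g$. For $v\le r+1\le k/2$ we have $\sigma(v)\le\sigma(v_0)+\int_v^k|\sigma'|$. Hence

$$\int_0^{r+1}v^{d-1}\sigma(v)\,dv\le\frac{(r+1)^d}{d}\sigma(v_0)+\frac1d\int_0^kv^d|\sigma'(v)|\,dv.$$

The left side is a constant times the integral of $\tilde g(y)/|y|$ over $|y|\le r+1$. That integral dominates the left side of (11), because interpolation spreads the value $g(u)$ with unit weight over points with $|y|\le1+|u|$. This proves (11).

Now let $1\le r\le R/16$ and $R<L/4$. Put $F(u)=\int_{Q_R}G(u-b)\,db$ and $g=G/F$. On $Q_{R/2}$, Eq. (10) gives

$$\chi(R)/D\le\chi(R/2)\le F\le\chi(2R)\le D\chi(R).$$

Integrating (9) over $b\in Q_R$ and using the quotient rule, we find

$$\partial_\gamma\chi(R)\ge\frac14\int\sum_\mu|G\nabla_\mu F-F\nabla_\mu G|\ge\frac{\chi(R)^2}{4D^2}V(g).$$

For this $g$ the left side of (11) is at least $I(r)/(D\chi(R))$, and $\int_{Q_{R/2}}g\le1$. We arrive at

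$$\partial_\gamma\ln f(R)\ \ge\ \frac1{4D^2}\Big[\frac{I(r)}{C_HD}-r^df(R)\Big]. \tag{12}$$

Put $c_1=2C_HD$ and $c_0=1/(4D^2c_1)$. As long as $f(R)\le I(r)/(c_1r^d)$, the right side of (12) is at least $c_0I(r)$. Both $f$ and $I$ increase with $\gamma$. So if $0<I_0\le I(r;\gamma)$ and $\gamma+\varepsilon\le1$, then

$$f(R;\gamma+\varepsilon)\ \ge\ \min\Big\{\frac{I_0}{c_1r^d},\ e^{c_0\varepsilon I_0}f(R;\gamma)\Big\}. \tag{13}$$

This inequality passes to the limit $\beta\to\infty$, which we now take.

We iterate (13) twice, first outwards through the length scales and then back. Let $\lambda=\max(16,4c_1^2)$, and define $K_0$ by $e^{c_0K_0/2}=\lambda^{d+1}$. Start from an anisotropy $\gamma_0\ge0$ and a scale $1\le r<L/4$. Put

$$r_k=\lambda^kr,\qquad A_k=\lambda^{k/2}A(r;\gamma_0),$$

and let $k_*$ be the last index with $r_k<L/4$.

Suppose that $k<k_*$ and that $A(r_k)\ge A_k$ at the current anisotropy. Then $A(r_{k+1})\ge A_k/\lambda$, because $\chi$ increases with the size of the box. Apply (13) to the scales $r_k,r_{k+1}$, with $I_0=A_k/2$ and $\varepsilon=K_0/A_k$. At the new anisotropy,

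$$A(r_{k+1})\ge\min\{\lambda^dA_k/(2c_1),\ \lambda^dA_k\}\ge A_{k+1}.$$

After $k_*$ steps we have $A(r_k)\ge A_k$ for all $k\le k_*$. These bounds persist when $\gamma$ increases further.

For the return, fix $R=r_{k_*}$ and put $y_k=A_k/(2c_1r_k^d)$, so that $y_k=\lambda^{d-1/2}y_{k+1}$. We already have $f(R)\ge y_{k_*}$. Suppose that $f(R)\ge y_{k+1}$. Apply (13) to the scales $r_k,R$, again with $I_0=A_k/2$ and $\varepsilon=K_0/A_k$. This gives

$$f(R)\ge\min\{y_k,\ \lambda^{d+1}y_{k+1}\}=y_k.$$

We end with $f(R)\ge y_0=f(r;\gamma_0)/(2c_1)$. The total increase of $\gamma$ is at most $2\sum_kK_0/A_k\le3K_0/A_0$, whatever the value of $L$.

Finally, $\langle\bar\xi(0)\bar\xi(t)\rangle\le M_L^2$ gives $\chi(R)\le2RNM_L^2$. Since $R\ge L/(4\lambda)$, it follows that $M_L^2\ge f(R)/(2(4\lambda)^d)$. With $K=3K_0$ we have proved the following.

**Criterion.** *There are $K,c_2>0$, depending only on $d$, such that in the ground state, for $1\le r<L/4$ and $\gamma_0\ge0$,*

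$$\gamma_0+\frac{K}{A(r;\gamma_0)}\le\gamma\le1\quad\Longrightarrow\quad M_L(\gamma)^2\ge c_2\,f(r;\gamma_0). \tag{14}$$

## 3. The isotropic point

To use (14) we need a lower bound on $\chi$ at $\gamma=0$. It comes from a local Ward identity, in the manner of Aizenman and Simon (1980) for classical rotators. Take $\gamma=0$, $h>0$ and finite $\beta$. We write $G_0$ for the zero-field correlation function, and $\chi(R;0)$ for its integral over $Q_R$. By (6) and isotropy,

$$G^y\le G_0\le G.$$

Let $S_v=\sum_{|l|\le v}s_l^z$ and $\phi(t)=\langle S_v(t)\eta(0)\rangle$, with $L$ large compared with $v+p_0$. At $t=0$ the function $\phi$ jumps by $\langle[S_v,\eta_0]\rangle=-{\rm i}m$. Elsewhere its derivative is determined by

$$[H,S_v]={\rm i}h\sum_{|l|\le v}\eta_l+{\rm i}\sum_{|l|\le v<|l'|}J_{l'-l}(\eta_l\xi_{l'}-\xi_l\eta_{l'}).$$

Integration from $-v$ to $v$ gives

$$m=h\int_{Q_v}G^y+\int_{-v}^vdt\sum_{|l|\le v<|l'|}J_{l'-l}\big\langle\eta(0)(\eta_l\xi_{l'}-\xi_l\eta_{l'})(t)\big\rangle+{\rm i}[\phi(v)-\phi(-v)].$$

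Because $Z=-{\rm i}XY$, each expectation in the last two terms contains one $X$ and two $Y$'s. The last inequality of (6) therefore yields

$$m\le h|Q_v|+m\int_{-v}^vdt\sum_{|l|\le v<|l'|}J_{l'-l}\big[G_0(l,t)+G_0(l',t)\big]+ms\sum_{|l|\le v}\big[G_0(l,v)+G_0(l,-v)\big].$$

Integrate over $0<v<R$. A given site occurs in the middle sum only for $v$ in an interval of length $2p_0$, and its weight is at most $\sum_pJ_p$. With $C_1=2p_0\sum_pJ_p+s$ we obtain

$$\chi(R+p_0;0)\ \ge\ \frac R{C_1}\Big(1-\frac{h|Q_R|}{m}\Big). \tag{15}$$

Now repeat the calculation with the total $s^z$, integrating round the whole time circle. For the operators $\eta(0)$ and $\eta(0)\xi(u)$ it gives, respectively,

$$m=h\int_{\mathbb T}G^y,\qquad G(u)-G^y(u)=h\int_{\mathbb T}\langle\eta(0)\eta(w)\xi(u)\rangle\,dw\le m^2. \tag{16}$$

The last step uses (6) and the first identity. Since $G_0\le G$,

$$\chi(R;0)\le m/h+|Q_R|\,m^2. \tag{17}$$

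We let $\beta\to\infty$ in (15) and (17).

Suppose that $2s$ is odd. We show that (4) then holds, using tori of odd side as an auxiliary device. On such a torus the number of spins $1/2$ is odd, so the zero-field symmetries $\prod X$ and $\prod Y$ anticommute. The lowest states $\psi_\pm$ of the two sectors $\prod X=\pm1$ are thus both ground states. They have positive amplitudes, so $\langle\psi_-|\eta_l|\psi_+\rangle>0$.

Rotating $(\psi_++\psi_-)/\sqrt2$ through a right angle about $z$ gives a ground state with $\langle\bar\xi\rangle=a_L>0$. Hence $\delta_L(0,h)\ge ha_L$, and by (5) $m\ge a_L$ for every $h>0$. Letting $h\to0$ in (15), we get

$$\chi(R+p_0;0)\ge R/C_1\qquad\text{for all large odd }L.$$

If (4) failed, we would have $\delta(0,h)\le C_2h^2$ for small $h$. By (5) this implies $\limsup_Lm\le4C_2h$. Eq. (17) would then give

$$R/C_1\le4C_2+16C_2^2h^2|Q_{R+p_0}|.$$

Letting $h\to0$ and then $R\to\infty$ produces a contradiction. So (4) holds for every half-odd-integer spin, and (II) and (III) both reduce to showing that (4) implies (3).

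Assume (4), and let $L$ be of either parity. By (5) we can choose $h$ to make $\liminf_Lm/h$ as large as we wish. Eq. (15) then gives, with $a=1/(4C_1)$,

$$\liminf_L\chi(R;0)\ge(R-p_0)/C_1\ge2aR\qquad(R\ge2p_0).$$

Integration by parts gives $I(r)\ge\int_0^r\chi(v)(1+v)^{-2}dv$. By Fatou's lemma there is therefore a constant $r_{\min}\ge\max(16,e^{c_1})$ such that, for each $r\ge r_{\min}$ and all sufficiently large $L$,

$$I(r;0)\ge a\ln r,\qquad A(r^2;0)\ge a. \tag{18}$$

A constant lower bound on $A$ is not enough for (14) at small $\gamma$. The logarithm in (18) supplies what is missing. Apply (13) at the isotropic point with $R=r^2$, $I_0=a\ln r$ and $\varepsilon=\gamma/2$. With $\kappa=\min(1,c_0a/2)$ it gives

$$A(r^2;\gamma/2)\ge\min\Big\{\frac{a\,r^d\ln r}{c_1},\ a\,r^{c_0a\gamma/2}\Big\}\ge a\,r^{\kappa\gamma}.$$

Choose

$$r=\max\Big\{r_{\min},\ \Big(\frac{2K}{a\gamma}\Big)^{1/(\kappa\gamma)}\Big\}.$$

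Then $K/A(r^2;\gamma/2)\le\gamma/2$. The criterion (14), at scale $r^2$ and with $\gamma_0=\gamma/2$, gives for all large $L$

$$M_L(\gamma)^2\ge c_2\,f(r^2;\gamma/2)\ge c_2\,a\,r^{-2d}.$$

Since $\ln r\le C\gamma^{-1}\ln(2/\gamma)$, this is (3). Parts (II) and (III) are proved.

## 4. Negative anisotropy

To prove (I) we compare two states of almost equal energy, as Lebowitz (1977) did for Ising ferromagnets. Fix $\gamma_1<0$ and $0<h\le1$. Put $R=h^{-2/3}$ and take $4R<L\le\beta<\infty$. A prime denotes the system with field $h$ along $x$, and a double prime the system with field $h$ along $y$.

Use these two systems as the two copies of section 1. The field term of the duplicate Hamiltonian is

$$-\frac h2\sum_l(\xi_l^++\xi_l^-+\eta_l^+-\eta_l^-),$$

so the positivity of the matrix elements is preserved. Inserting $X_a\otimes X_a$ and $X_i\otimes X_i$ in the expectation of $B^-$ gives

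$$\langle B\rangle'-\langle B\rangle''\ge\big|\langle X_aBX_i\rangle'\langle X_aX_i\rangle''-\langle X_aX_i\rangle'\langle X_aBX_i\rangle''\big|. \tag{19}$$

Consider

$$q(\gamma)=\frac12\sum_pJ_p\big[\langle\xi_0\xi_p-\eta_0\eta_p\rangle'-\langle\xi_0\xi_p-\eta_0\eta_p\rangle''\big].$$

This is the $\gamma$-derivative of the difference of the two free energies per site, and that difference is at most $2h$ in modulus. Hence $q(\gamma)\le4h/|\gamma_1|$ at some $\gamma\in[\gamma_1,0]$. We work at this $\gamma$.

Average (19) over the labels and use (8), now with $(1-\gamma)/s\le4$. In the second copy the field adds a term of norm at most $2h$ to (8). We obtain

$$|G'\nabla_\mu G''-G''\nabla_\mu G'|\le8q+2h\le34h/|\gamma_1|,\qquad\mu=0,\dots,d.$$

Let $m_1$ be the magnetisation of the first system at $\gamma_1$. By (6), $G'\ge m_1^2$ everywhere. The ratio $g=G''/G'$ therefore satisfies

$$|\nabla_\mu g|\le\frac{34h}{|\gamma_1|m_1^4},\qquad g(0)\ge\langle\xi_0^2\rangle''\ge\frac1n.$$

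On the other hand, $\int_{\mathbb T}G''\le1/h$. At $\gamma=0$ this follows from the first identity in (16) with $x$ and $y$ exchanged, and for $\gamma<0$ it follows by monotonicity. Since $|Q_R|\ge R^2$, some $u\in Q_R$ has $G''(u)\le h^{1/3}$. Joining $0$ to $u$ by a path of length at most $(d+1)R$, we find

$$\frac1n\le\frac{h^{1/3}}{m_1^2}+\frac{34(d+1)h^{1/3}}{|\gamma_1|m_1^4},\qquad\text{so that}\qquad m_1^4\le\frac{35(d+1)n}{|\gamma_1|}\,h^{1/3}. \tag{20}$$

Let $\beta\to\infty$, then $L\to\infty$, then $h\to0$. By (5), $M(\gamma_1)=0$, which is (I).

## 5. The chain with general spin $s$

The constants in (14) do not depend on $s$, and this leads to (IV). Take the nearest-neighbour chain with $J_{\pm1}=1$, even $L$ and $\gamma=h=0$. In the ground state

$$G(l,t)=\frac1L\sum_k\cos(kl)\int e^{-\omega|t|}\,d\nu_k(\omega),$$

where $\nu_k$ is the spectral measure of the normalised Fourier mode $\hat\xi_k$, with $|k|\le\pi$.

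We use the infrared bound of Dyson *et al.* (1978), proved also in Björnberg and Ueltschi (2022). In our normalisation its $T=0$ form is

$$\int\omega^{-1}d\nu_k\le\frac1{4(1-\cos k)}\qquad(k\ne0).$$

The double commutator gives

$$\int\omega\,d\nu_k=\frac1{s^2}\Big[\langle\eta_0\eta_1\rangle-\frac{\cos k}{s^2}\langle s_0^zs_1^z\rangle\Big]\le\frac2{s^2}.$$

By the Cauchy–Schwarz inequality, the total mass of $\nu_k$ is at most $\pi/(2s|k|)$. For $(l,t)\in Q_r$ we also have

$$1-\cos(kl)e^{-\omega|t|}\le\min(2,|k|r)+\min(1,\omega r).$$

Therefore, for $r\ge1$ and all large even $L$,

$$G(0)-G(u)\le\frac C{sL}\sum_k\min(|k|^{-1},r)\le\frac{C'(1+\ln r)}s\qquad(u\in Q_r), \tag{21}$$

with absolute constants $C,C'$.

The ground-state energy per site is $-2G(1,0)$, and the state polarised along $x$ shows that it is at most $-1$. Thus $G(0)\ge G(1,0)\ge1/2$. By (21) there are absolute constants $c>0$ and $s_0$ such that $G\ge1/4$ on $Q_r$ when $s\ge s_0$ and $r=e^{cs}$. Then $f(r;0)\ge1/2$ and $A(r;0)\ge r/2$, and (14) gives

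$$M(\gamma)^2\ge c_2/2\qquad\text{for}\quad2Ke^{-cs}\le\gamma\le1.$$

This proves (IV), since for $s<s_0$ the stated interval is empty once its constant $C$ is large enough.

We end with the limits of these results. For nearest-neighbour exchange in $d\ge2$, order at $\gamma>0$ was already known, and reflection positivity gives a better bound than (3). The new cases of (II) are the chains with $s\ge3/2$ and the models with general finite-range exchange. We do not expect (3) to be sharp, since the solved $s=1/2$ chain has $M\propto\gamma^{1/4}$ at small $\gamma$. For chains of integer spin, including $s=1$, we have not proved (4), so there the equality $\gamma_c=0$ remains conditional on that property of the isotropic model.
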